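\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Rect}{\operatorname{Rect}}
\newcommand{\Int}{\operatorname{Int}}

\title{Kirby diagrams for line arrangements\\ via flows and convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugawara and Yoshinaga showed that the complement of a complexified real
line arrangement has a Kirby diagram given by a divide with cusps.
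We give a short proof of their theorem, in the smooth category.
The handles are obtained by cutting along a paraboloid, and the attaching
circles are identified by two linear interpolations.
\textbf{MSC classes}: 32S22, 52C35, 57R65
\end{abstract}

\section{Introduction}

Let $\A=\{H_1,\dots,H_n\}$ be an arrangement of lines in $\R^2$, and let
$M(\A)$ be the complement of the complexified lines $H_{i,\C}$ in $\C^2$.
Like every arrangement complement, $M(\A)$ has the homotopy type of a
minimal CW complex (\cite{DP,Ra}). Yoshinaga \cite{Yo} described its cells
by Morse theory: the $2$-cells are dual to the chambers which miss a
generic line.

Sugawara and Yoshinaga \cite{SY} refined this description to a Kirby
diagram. They allowed cusps in A'Campo's divides (\cite{AC}), and drew a
segment for each line and a closed curve with cusps for each of the above
chambers. (Divides with cusps were later related to symmetric links
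\cite{Su2,Fu}. Kirby diagrams of another form, valid for all plane
algebraic curves, were obtained from braid monodromy in \cite{Su1}.)
The proof in \cite{SY} is the only one known to us. It starts from the
Morse theory of \cite{Yo}, passes through four compact models and a
piecewise linear contraction, and computes the attaching circles. These are
then converted into the divide by local isotopies, case by case, and by
moves of divides.

The aim of this note is to give a shorter proof which depends on no result
of \cite{Yo} or \cite{SY}. It rests on two observations. The first is that
the handles can be written down directly. The $1$-handlebody is the part
of $M(\A)$ below a paraboloid, and the $2$-handles are thickened flat disks
spanning the paraboloid. One explicit vector field, which contracts each
chamber to a point and expands imaginary parts, shows that the rest is a
collar. Multiple points and parallel lines need no separate analysis.

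The second is that the attaching circles need not be computed. Each is a
graph over the argument of the imaginary part, and the graphs which pass
the dotted circles on prescribed sides form a convex set. The link of the
curve with cusps is brought into this set by a single interpolation of its
tangent angle.

Several ideas are borrowed. The role of the chambers comes from \cite{Yo}.
The sliding map in \S\ref{sec:attach} is a smooth relative of the
contraction in \cite[\S4.2]{SY}, and the framing is found by the separating
sphere of \cite[Proposition 2.3]{SY}. Interpolating between a tangent
vector and the direction towards a point of the chamber appears, piece by
piece, in \cite[\S5.2]{SY}.

In \S\ref{sec:sphere} we fix a model of $S^3$ and introduce graphs.
In \S\ref{sec:divides} we recall divides with cusps.
In \S\ref{sec:handle} we construct the handle decomposition, and in
\S\ref{sec:kirby} we state and prove the theorem.

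\section{A cylindrical model for $S^3$}
\label{sec:sphere}

We write $z=x+\sqrt{-1}\,y\in\C^2$ as $(x,y)$, where $x=(x_1,x_2)$ and
$y=(y_1,y_2)$, and call $x_2$ the \emph{height}. For a real line $H$,
\begin{equation}
\label{eq:line}
(x,y)\in H_\C\iff x\in H\text{ and $y$ is parallel to $H$ (possibly zero)}.
\end{equation}
For large $R$, let $\Rect=[-R,R]\times[-1,1]$ and
\[
B=\{(x,y)\mid |x_1|\le R,\ x_2^2+|y|^2\le 1\}=[-R,R]\times D^3 .
\]
Our model of $S^3$ is $\partial B$. Its points over $x\in\Int\Rect$ are
\[
[x,\theta]:=\Bigl(x,\ \sqrt{1-x_2^2}\,(\cos\theta,\sin\theta)\Bigr),
\qquad\theta\in\R/2\pi\Z .
\]
(Over $|x_1|\le R-1$, where the divides will be drawn, rescaling $y$
identifies $\partial B$ with the piecewise linear sphere of \cite{SY}.
The remainder is a pair of $3$-balls in both models.)

Let $H_1,\dots,H_n$ be non-horizontal lines, and let $\theta_i\in(0,\pi)$
be the angle from the $x_1$-axis to $H_i$. By \eqref{eq:line},
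$[x,\theta]\in H_{i,\C}$ if and only if $x\in H_i$ and
$\theta\equiv\theta_i\bmod\pi$.

\begin{definition}
The \emph{graph} of a smooth map $g:\R/2\pi\Z\to\Int\Rect$ is the embedded
circle $\theta\mapsto[g(\theta),\theta]$. It has \emph{type}
$\delta\in\{\pm1\}^n$ if, whenever $\theta\equiv\theta_i\bmod\pi$, the
point $g(\theta)$ is strictly to the right of $H_i$ for $\delta_i=+1$, and
strictly to the left for $\delta_i=-1$.
\end{definition}

\begin{proposition}
\label{prop:convex}
Two graphs of the same type over a convex set $S\subset\Int\Rect$ are
isotopic in $\partial B\smallsetminus\bigcup_iH_{i,\C}$ through circles
lying over $S$.
\end{proposition}

\begin{proof}
Half-planes are convex, so the graphs of $(1-u)g_0+ug_1$, $0\le u\le1$, all
have the given type. In particular they miss every $H_{i,\C}$.
\end{proof}

\section{Divides with cusps and their links}
\label{sec:divides}

A \emph{divide with cusps} (\cite{SY}) is a finite union of closed curves
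and proper arcs in $\Rect$ whose only singularities are transverse double
points and cusps. A cusp is locally $t\mapsto(t^2,t^3)$, so the tangent
line extends smoothly across it. The \emph{link} of such a divide $\gamma$
is
\[
L(\gamma)=\{(x,y)\in\partial B\mid x\in\gamma,\
y\text{ is tangent to a branch of $\gamma$ at }x\}.
\]

\begin{example}
\label{ex:dots}
Suppose that the segments $\overline H_i=H_i\cap\Rect$ are disjoint and lie
in $|x_1|<R-1$. Then $\Delta_i=B\cap H_{i,\C}$ is a disk with boundary
$L(\overline H_i)$. It is an equatorial disk of the $3$-ball
$B\cap\{x\in H_i\}$. These $3$-balls are disjoint, so the $\Delta_i$ can be
pushed simultaneously onto disjoint hemispheres in $\partial B$. Hence
removing tubular neighborhoods of the $\Delta_i$ from $B$ gives the
$1$-handlebody with dotted circles $L(\overline H_i)$, by the definition of
that notation (\cite[\S5.4]{GS}).
\end{example}

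\section{Handles of $M(\A)$}
\label{sec:handle}

\subsection{Setting}
\label{sec:setting}

Let $F$ be a line which crosses all the $H_i$ and has all their
intersection points strictly on one side. Choose coordinates in which
$F=\{x_2=0\}$ and the intersection points lie in $1+\kappa<x_2<R_0$, for
some $\kappa>0$. Then $H_i$ is the zero set of
\[
\alpha_i=x_1-x_2\cot\theta_i-a_i ,
\]
and we number the lines so that $a_1<\dots<a_n$. For a chamber $C$, that
is, a component of $\R^2\smallsetminus\bigcup H_i$, let $\delta_i(C)$ be
the sign of $\alpha_i$ on $C$, and put $\delta(C)=(\delta_i(C))_i$.

Let $\ch_F(\A)=\{C_1,\dots,C_b\}$ be the set of chambers missing $F$. They
lie in $x_2>1+\kappa$, since no two lines cross up to that height. As in
\cite{SY}, choose any points $P_s\in C_s$ of heights $h_1<\dots<h_b<R_0$,
renumbering if necessary, and any numbers $1>h_1'>\dots>h_b'>0$. Take
$R>R_0$ so that the $P_s$ and the segments $H_i\cap\{-1\le x_2\le R_0\}$
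lie in $|x_1|<R-1$. For small $\varepsilon>0$ put
\begin{align*}
Q&=\{(x,y)\mid x\in[-R,R]\times[-1,R_0],\ |y|\le R\},\\
E&=\{z\in Q\mid |\alpha_i(z)|\ge\varepsilon\text{ for all }i\}.
\end{align*}
A Kirby diagram of $M(\A)$ means a Kirby diagram of this compact model $E$.

The rest of this subsection is standard (cf.\ \cite[Theorem 3.4]{Mi} and
\cite{Du}); we include proofs for completeness. Our compact domains are
formed by finite unions and intersections from sets $\{q\le0\}$ with $q$
smooth. A vector field $\xi$ \emph{points into} such a domain if $\xi q<0$
along each closed face $q=0$. The boundary is then a Lipschitz graph in
each flow box, and corners are rounded by smoothing these graphs. The
result does not depend on $\xi$, since such fields form a convex set.

\begin{lemma}
\label{lem:flow}
Let $\xi$ be a vector field on $M(\A)$ pointing into a compact domain $W$.
\begin{itemize}
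\item[(1)] If every trajectory reaches $W$, then $M(\A)\cong\Int W$.
\item[(2)] If $\xi$ also points into a compact domain $W'\supset W$, and
every trajectory starting in $W'$ reaches $W$, then $W'\cong W$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale $\xi$ to be complete. A trajectory crosses $\partial W$ at most
once, so the flow embeds $\partial W\times\R$ in $M(\A)$. In (1), $M(\A)$
is $W$ with the collar $\partial W\times(-\infty,0]$ added. In (2), the
time needed to reach $W$ is bounded on $W'$. So each trajectory through
$\partial W$ crosses $\partial W'$, exactly once, and $W'$ is $W$ with a
compact collar added.
\end{proof}

\begin{lemma}
\label{lem:model}
Some vector field $\nu$ on $M(\A)$ points into $E$, and
$M(\A)\cong\Int E$.
\end{lemma}

\begin{proof}
The domain $E$ is cut out by inequalities $q\le0$, where $q$ is either one
of five convex functions defining $Q$ or $\varepsilon^2-|\alpha_i|^2$.
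Given $z\in M(\A)$, let $I=\{i\mid|\alpha_i(z)|\le\varepsilon\}$. There is
$z'\in\Int Q$ with $\alpha_i(z')=2\alpha_i(z)$ for all $i\in I$. This is
clear if $|I|\le1$. Otherwise $z$ is close to a common point $p$ of these
lines, and we take $z'=2z-p$. The vector $z'-z$ strictly decreases each $q$
with $q(z)\ge0$. A partition of unity gives a field $\nu$ with this
property everywhere. The trajectory from $z$ stays in the compact subset of
$M(\A)$ given by all the inequalities $q\le\max(q(z),0)$. There each
nonnegative $q$ decreases at a definite rate, so the trajectory reaches
$E$. Apply Lemma \ref{lem:flow}(1).
\end{proof}

The model called $M_1$ in \cite{SY} uses $\|y\|_\infty\le R$ instead of
$|y|\le R$. Adding the functions $\pm y_j-R$ to the above list shows, by
Lemma \ref{lem:flow}(2), that it is diffeomorphic to $E$.

\subsection{Cutting along a paraboloid}

Let $U_s\subset C_s$ be a small closed round disk centered at $P_s$. Put
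$P_C=P_s$ for $C=C_s$. For each other chamber $C$, choose $P_C\in C\cap F$
inside $\Rect$. We take $\varepsilon$ so small that all
$|\alpha_i|>\varepsilon$ on the $U_s$ and at the $P_C$. Define
\[
Q_0=Q\cap\{x_2\le1+|y|^2\},\qquad
h^2(C_s)=\{(x,y)\mid x\in U_s,\ 1+|y|^2\le x_2\}.
\]
Then $h^2(C_s)\cong U_s\times D^2$ lies in $E$, and it is a $2$-handle
attached to $E\cap Q_0$ along $U_s\times\partial D^2$.

\begin{proposition}
\label{prop:handles}
$E$ is diffeomorphic to $W=(E\cap Q_0)\cup h^2(C_1)\cup\dots\cup h^2(C_b)$.
\end{proposition}

\begin{proof}
Let $\eta=(\eta_1,\eta_2)$ be the smooth vector field on $\R^2$ which
vanishes on the lines and is given on each chamber $C$ by
\[
\eta(x)=\frac{\kappa}{R_0}\exp\Bigl(-\sum_i\alpha_i(x)^{-2}\Bigr)\,(P_C-x).
\]
Consider the vector field
\[
\xi(x,y)=\bigl(\eta(x),\ (R^2-|y|^2)\,y\bigr)
\]
on $M(\A)$. It has three properties.

(a) \emph{It does not point outward along any face of $E$.} This is clear
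on $\partial Q$. On $|\alpha_i|=\varepsilon$, expanding $y$ does not
decrease $|\operatorname{Im}\alpha_i|$. Moving $x\in C$ towards $P_C$ does
not decrease $|\operatorname{Re}\alpha_i|=|\alpha_i(x)|$, because
$\alpha_i(P_C)$ has the same sign as $\alpha_i(x)$ and larger absolute
value.

(b) \emph{It points strictly inward along the other faces of $W$.} This is
clear where $x\in\partial U_s$. On the paraboloid $x_2=1+|y|^2$ we have
$R^2-|y|^2\ge1$, so
\[
\xi(1+|y|^2-x_2)\ge2|y|^2-\eta_2(x).
\]
If $|y|^2\ge\kappa$, the right side is positive since $\eta_2\le\kappa$.
Otherwise either $x$ is in a chamber meeting $F$, and then $\eta_2<0$, or
$x$ is on a line, and then $\eta_2=0$ and $y\ne0$. So it is again positive.

(c) \emph{No forward trajectory stays in the compact set}
\[
K=\Bigl\{(x,y)\in E\Bigm| x_2\ge1+|y|^2,\ x\notin\bigcup\Int U_s\Bigr\}
\supset E\smallsetminus W .
\]
Indeed, a nonzero $y$ grows exponentially as long as the point is in $K$.
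If $y=0$, then $x$ is in a chamber $C$, and the trajectory tends to
$(P_C,0)\notin K$.

By compactness, (b) and (c) also hold for $\xi+\tau\nu$ when $\tau>0$ is
small. By (a), this field points into $E$, and hence into $W$. Its
trajectories starting in $E$ stay in $E$ and leave $K$, so they reach $W$.
Apply Lemma \ref{lem:flow}(2).
\end{proof}

\begin{remark}
If $\nu$ is averaged under complex conjugation, the flow preserves each
chamber. The diffeomorphism then carries the cocore $U_s$ onto $C_s\cap E$.
So the $2$-handles are dual to the chambers, as in \cite{Yo,SY}.
\end{remark}

\subsection{Attaching circles}
\label{sec:attach}

\begin{proposition}
\label{prop:attach}
$W$ has a Kirby diagram in $\partial B$ consisting of the dotted circles
$L(\overline H_i)$ and, for each $s$, a $0$-framed graph of type
$\delta(C_s)$ at height $h_s'$.
\end{proposition}

\begin{proof}
We have $Q_0=[-R,R]\times Z$, where
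\[
Z=\{(x_2,y)\mid |y|\le R,\ -1\le x_2\le\min(R_0,1+|y|^2)\}
\]
is a solid cylinder with a dent in its top (Figure \ref{fig:cup}). After
its edges are rounded, $Z$ is a $3$-ball of revolution. So there is an
orientation preserving diffeomorphism
\[
\psi:Z\to D^3,\qquad \psi(x_2,y)=(f,\lambda y),\qquad \psi(1,0)=(1,0),
\]
where $f$ and $\lambda>0$ are smooth functions of $(x_2,|y|^2)$. (Remove
the dent by stretching vertically, then rescale radially.) Going out from
$(1,0)$, a meridian of $\partial Z$ passes the heights $h_1,\dots,h_b$ on
the dent in this order, and a meridian of $\partial D^3$ passes
$h'_1,\dots,h'_b$ in this order. By moving circles of latitude, we arrange
that $\psi$ sends the circle of height $h_s$ on the dent to height $h_s'$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.75]
\filldraw[fill=gray!20] (-2.4,-1)--(2.4,-1)--(2.4,3.25)--
 plot[domain=1.5:-1.5] (\x,{1+(\x)*(\x)})--(-2.4,3.25)--cycle;
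\draw[very thick,red] (-0.8,1.64)--(0.8,1.64) node[right]{$h_1$};
\draw[very thick,blue] (-1.25,2.56)--(1.25,2.56) node[right]{$h_2$};
\node at (0,0) {$Z$};
\draw[->] (3.1,1)--node[above]{$\psi$}(4.7,1);
\filldraw[fill=gray!20] (7.5,1) circle (2);
\node at (7.5,1) {$D^3$};
\fill[red] (6.3,2.6) circle (0.09);
\fill[red] (8.7,2.6) circle (0.09) node[above right]{$h_1'$};
\fill[blue] (5.58,1.56) circle (0.09);
\fill[blue] (9.42,1.56) circle (0.09) node[right]{$h_2'$};
\end{tikzpicture}
\caption{Sections of $Z$, with the cores of two $2$-handles, and of $D^3$}
\label{fig:cup}
\end{figure}

We lift $\psi$ to $Q_0$. Remove the intersection points of $\A$ from $Q$.
In what remains, the $H_{i,\C}$ and the set $|x_1|=R$ are disjoint and
closed. So there is a smooth function $\mu$ there, equal to $\cot\theta_i$
on $H_{i,\C}$ and to $0$ on $|x_1|=R$. The vector field
$\zeta=\mu\,\partial_{x_1}+\partial_{x_2}$ is tangent to all these sets.
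Define $\Psi:Q_0\to B$ by the following rule:
\begin{center}
slide $(x,y)$ along $\zeta$ to the height $f$, then multiply $y$ by
$\lambda$,
\end{center}
with $f$ and $\lambda$ evaluated at the starting point. The slide never
approaches an intersection point: $y$ is constant along it, and if $y=0$
then both the initial and the final height are at most $1$. The map $\Psi$
covers $\psi$ and is an increasing diffeomorphism on each fiber $[-R,R]$.
So it is an orientation preserving diffeomorphism.

Both operations preserve each $H_{i,\C}$ and its complement. Hence $\Psi$
takes $Q_0\cap H_{i,\C}$ onto $\Delta_i$. For small $\varepsilon$, the sets
$Q_0\cap\{|\alpha_i|<\varepsilon\}$ are disjoint tubular neighborhoods of
these disks. Thus $\Psi$ identifies $E\cap Q_0$ with the $1$-handlebody of
Example \ref{ex:dots}.

The attaching circle of $h^2(C_s)$ is $\{(P_s,y)\mid|y|^2=h_s-1\}$. Since
$\Psi$ preserves the argument of $y$, its image is a graph, at height
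$h_s'$. If $y$ is parallel to $H_i$, then $H_i\times\{y\}$ is a trajectory
of $\zeta$ in the plane $\R^2\times\{y\}$. So the slide keeps $P_s$ on its
side of $H_i$, and the graph has type $\delta(C_s)$.

The framing is given by the parallel circle over a point of $U_s$ of height
different from $h_s$. The images of the two circles lie at different
heights, so a $2$-sphere $\partial B\cap\{x_2=\text{const}\}$ separates
them. Their linking number is therefore $0$.
\end{proof}

\section{Kirby diagrams from divides with cusps}
\label{sec:kirby}

\subsection{Main result}

Choose disjoint thin horizontal strips $S_s\subset\Int\Rect$ around the
heights $h_s'$. For $C=C_s$, write $\delta_i=\delta_i(C)$. The curve
$\gamma(C)\subset S_s$ of \cite{SY} is a simple closed curve made of an
upper and a lower arc. Each arc crosses each $\overline H_i$ once,
horizontally. The upper arc is straight from $\overline H_1$ to
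$\overline H_n$, and the rest is drawn as follows
(Figure \ref{fig:gamma}).
\begin{itemize}
\item[(i)] Left of $\overline H_1$, the arcs meet in a leftward cusp if
$\delta_1=+1$, and in a round end if $\delta_1=-1$.
\item[(ii)] Between $\overline H_i$ and $\overline H_{i+1}$, the lower arc
has an upward cusp if $(\delta_i,\delta_{i+1})=(+1,-1)$, has a downward
cusp if $(\delta_i,\delta_{i+1})=(-1,+1)$, and is straight otherwise.
\item[(iii)] Right of $\overline H_n$, the arcs meet in a round end if
$\delta_n=+1$, and in a rightward cusp if $\delta_n=-1$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\foreach \a/\i in {2/1,5/2,8/3}
 {\draw (\a,-0.8)--(\a,1.7) node[above]{$\overline H_{\i}$};
  \fill (\a,1.5) circle (0.07);}
\draw[thick,blue] (0.3,0.6) .. controls (1.1,0.6) and (1.2,0) .. (2,0)
 .. controls (3,0) and (3.5,0.1) .. (3.5,0.6)
 .. controls (3.5,0.1) and (4,0) .. (5,0)
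 .. controls (6,0) and (6.5,-0.1) .. (6.5,-0.6)
 .. controls (6.5,-0.1) and (7,0) .. (8,0)
 .. controls (9.6,0) and (9.6,1.2) .. (8,1.2) -- (2,1.2)
 .. controls (1.2,1.2) and (1.1,0.6) .. (0.3,0.6);
\node[below right] at (2,0) {$0$};
\node[below right] at (5,0) {$\pi$};
\node[below right] at (8,0) {$0$};
\end{tikzpicture}
\caption{$\gamma(C)$ for $\delta=(+1,-1,+1)$, with the angles
$\vartheta(t_i)$ used in the proof}
\label{fig:gamma}
\end{figure}

\begin{theorem}[{\cite[Theorem 5.1]{SY}}]
\label{thm:main}
The dotted circles $L(\overline H_1),\dots,L(\overline H_n)$ and the
$0$-framed knots $L(\gamma(C_1)),\dots,L(\gamma(C_b))$ form a Kirby diagram
of $M(\A)$. That is, the handlebody they describe is diffeomorphic to $E$,
and its interior to $M(\A)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $C=C_s$. The strips are disjoint. So, by Propositions
\ref{prop:handles}, \ref{prop:attach} and \ref{prop:convex}, it suffices to
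isotope $L(\gamma(C))$ to some graph of type $\delta(C)$, staying over
$S_s$ and away from the $H_{i,\C}$.

Parametrize $\gamma(C)$ counterclockwise by $c(t)$, with period $2$, so
that $c([0,1])$ is the lower arc. It meets $H_i$ at times $t_i\in(0,1)$ and
$t_i'\in(1,2)$, and $t_1<\dots<t_n$. Let $\vartheta(t)\in\R$ be the
continuous angle of the tangent line, normalized by $\vartheta(t_1'-2)=0$.
From one crossing to the next, this line turns by $\pi$ along a round end
or an upward cusp, by $-\pi$ along a downward cusp, and by $0$ otherwise.
Rules (i)--(iii) therefore give
\begin{equation}
\label{eq:angles}
\vartheta(t_i)=
\begin{cases}0&\text{if }\delta_i=+1,\\ \pi&\text{if }\delta_i=-1,\end{cases}
\qquad \vartheta(t_i')=\pi,\qquad \vartheta(t+2)=\vartheta(t)+\pi .
\end{equation}
Thus $L(\gamma(C))$ is the smooth knot $t\mapsto[c(t),\vartheta(t)]$,
$t\in\R/4\Z$. Now round off the cusps of $c$, changing $(t^2,t^3)$ to
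$(t^2,t^3+rt)$ near $t=0$ with $r>0$ small, but keep the function
$\vartheta$. This is a $C^1$-small change of the knot, hence an isotopy.
It makes $c$ a smoothly embedded circle.

We next replace $\vartheta$ by an increasing function. Let
$\omega_i\in(0,\pi)$ be the argument of $P_s-(a_i,0)$. Then
$\omega_1<\dots<\omega_n$. Since
$\alpha_i(P_s)=h_s(\cot\omega_i-\cot\theta_i)$, we have
\begin{equation}
\label{eq:omega}
\omega_i<\theta_i\ \text{ if }\delta_i=+1,\qquad
\omega_i>\theta_i\ \text{ if }\delta_i=-1 .
\end{equation}
Choose an increasing diffeomorphism $\omega:\R\to\R$ with
\[
\omega(0)=0,\qquad\omega(t_i)=\omega_i,\qquad\omega(1)>\max_i\theta_i,
\qquad\omega(t+2)=\omega(t)+\pi .
\]
Put $\vartheta_u=(1-u)\vartheta+u\omega$ for $0\le u\le1$. Each curve
$t\mapsto[c(t),\vartheta_u(t)]$, $t\in\R/4\Z$, is smoothly embedded,
because $c$ is embedded and the two points over $c(t)$ have opposite
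imaginary parts. By \eqref{eq:angles} and \eqref{eq:omega}, at $t=t_i$ and
at $t=t_i'$ the values $\vartheta(t)$ and $\omega(t)$ lie both in
$[0,\theta_i)$ or both in $(\theta_i,\pi]$. Hence
$\vartheta_u(t)\not\equiv\theta_i\bmod\pi$ whenever $c(t)\in H_i$, and the
isotopy misses $H_{i,\C}$.

At $u=1$ we obtain the graph of the $\pi$-periodic map
$g=c\circ\omega^{-1}$. The time $\omega^{-1}(\theta_i)$ lies in $(0,1)$.
By \eqref{eq:omega}, it is later than $t_i$ if $\delta_i=+1$ and earlier if
$\delta_i=-1$. The lower arc crosses $H_i$ only at $t_i$, from left to
right. So $g(\theta_i)$ is to the right of $H_i$ in the first case and to
the left in the second. The graph thus has type $\delta(C)$, as required.
\qed

\begin{remark}
The reduced curve $\gamma'(C)$ of \cite{SY} is drawn by the same rules,
using only the lines from the first with $\delta_i=-1$ to the last with
$\delta_i=+1$. It lies on the same side as $C$ of every omitted line. The
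argument above therefore turns $L(\gamma'(C))$ into a graph of type
$\delta(C)$ as well, so the theorem also holds for the reduced curves.
\end{remark}

\end{document}
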